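\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Af{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\FF{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Ga{{\mathbb G}_a}

\begin{document}

\title[Additive actions on du Val surfaces]{A short classification of additive actions with finitely many orbits on du Val surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Perepechko's classification of projective du Val surfaces on which the vector group $\Ga^2$ acts with finitely many orbits, including the number of such actions.
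The main tool is an inequality between two pole orders, which detects the pointwise fixed curves.
The proof also corrects the classification: two infinite series have to be added to the original list.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
An additive action is an effective action of $\Ga^n$ that has an open orbit.
The theory of these actions goes back to Hassett and Tschinkel \cite{HT} and is surveyed in \cite{AZ}.
For actions with finitely many orbits on hypersurfaces and on toric varieties, see \cite{BCS,Sh}.

In dimension two, additive actions on $\PP^2$ and on the Hirzebruch surfaces $\FF_r$ were found in \cite{HT}.
Derenthal and Loughran \cite{DL} determined the singular del Pezzo surfaces that carry one, and Mondal \cite{Mo} treated normal surfaces of Picard number one.
The closest work to ours is that of Perepechko \cite[Theorem~5.8]{Pe}, who lists the du Val surfaces having an additive action with finitely many orbits and counts these actions.
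His proof follows the vector fields of the action through eight kinds of infinitely near points of $\FF_r$, with the help of computer algebra.

We work over an algebraically closed field $\K$ of characteristic zero and give a shorter proof, see Theorem~\ref{th:main}.
The statement in \cite{Pe} needs a correction: its list omits two infinite series and contains one surface twice, see Remark~\ref{rm:compare}.
We prove the theorem with the corrected list. Its other assertions, on orbits, singular points, and the number of actions, hold unchanged.

The main simplification is that a boundary curve is tested for being fixed by comparing the pole order of $dx\wedge dy$ with those of the coordinates $x,y$ of the open orbit.
This test has to be evaluated only twice, and it also recovers the actions on $\PP^2$ and $\FF_r$ that we need.
In addition, we choose the contraction to $\FF_r$ so that no point of the negative section is blown up.
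All the resulting blowups then have boundary graphs of a single shape.

Several ideas are borrowed.
The reduction to $\FF_r$ is from \cite{HT}, and the use of negative curves is as in \cite{DL}.
From \cite{Pe} we take the division into cases by the two centers on the fixed fiber, and the normalization of parameters by triangular automorphisms.
Our test refines the bound on the anticanonical divisor in \cite[Theorem~2.7]{HT}.
For Picard number one, the inequality in it is Mondal's condition for the existence of an additive action \cite[Theorem~4.2]{Mo}.
The proof assumes no result of these four papers.

Section~\ref{sec:models} contracts a ruled surface with an additive action to a $\PP^1$-bundle.
Section~\ref{sec:local} proves the test, see Lemma~\ref{lm:test}.
Section~\ref{sec:blowups} finds the possible minimal resolutions, see Proposition~\ref{pr:models}.
Section~\ref{sec:classes} sorts them up to isomorphism and concludes with Theorem~\ref{th:main}.

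\section{Equivariant rulings}\label{sec:models}
Put $G=\Ga^2$.
A \emph{$G$-surface} is a normal projective surface with an additive action.
Its open orbit is a plane $\Af^2$, and $x,y$ always denote coordinates on it in which $G$ acts by translations.
The complement of this plane is the \emph{boundary}, and a point where two boundary curves meet is a \emph{node}.
A curve is \emph{fixed} if all its points are fixed.

An \emph{equivalence} of $G$-surfaces is an isomorphism that is equivariant up to an automorphism of $G$.
In other words, it restricts to an affine map between the open orbits.
Two actions on one surface are \emph{isomorphic} if they give equivalent $G$-surfaces.

Besides the basic theory of rational surfaces, we use three standard facts.
\begin{itemize}
\item[(F1)] An action of a connected algebraic group descends along every proper morphism $\pi\colon X\to Z$ with $\pi_*\mathcal O_X=\mathcal O_Z$ (Blanchard's lemma, \cite[Proposition~4.2.1]{BSU}). An action lifts to the blowup of a fixed point.
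\item[(F2)] The minimal resolution of a du Val surface is obtained by repeatedly blowing up singular points \cite[Theorem~4.1]{Li}, so $G$-actions and isomorphisms lift to it. Its exceptional curves are $(-2)$-curves. Conversely, an ADE configuration of $(-2)$-curves on a smooth projective surface contracts to a du Val point of a projective surface \cite{Ar}.
\item[(F3)] A non-trivial action of $G$ on $\PP^1$ is an action by translations of a suitable coordinate. Its orbits are $\Af^1$ and a point.
\end{itemize}
Since $G$ is connected, it preserves each boundary curve and fixes each node.
By (F3), \emph{a smooth rational boundary curve with at least two nodes is fixed}.
On a smooth $G$-surface, a curve of negative self-intersection cannot move, so it lies in the boundary.

A \emph{ruling} is a morphism to $\PP^1$ with general fiber $\PP^1$.
Every smooth projective rational surface other than $\PP^2$ has one.

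\begin{lemma}\label{lm:ruling}
Let $\pi$ be a ruling of a smooth $G$-surface $X$.
In suitable coordinates we have $\pi=y$, and $(x,y)$ identifies $\pi^{-1}(\Af^1)$ with $\PP^1\times\Af^1$.
Thus the boundary consists of a non-fixed section $s$ and the fiber $F=\pi^*(\infty)$.
Let $f$ be the component of $F$ meeting $s$.
Then the other components of $F$ can be contracted equivariantly, and the result is a $\PP^1$-bundle $X_0$.
\end{lemma}
\begin{proof}
By (F1), the group $G$ acts on the base. This action is non-trivial because $X$ has an open orbit.
By (F3) we may assume that $\pi=y$.
The translations of $y$ permute the fibers over $\Af^1$ simply transitively, which gives the product decomposition.

As $s\cdot F=1$, the curve $f$ is unique and has multiplicity one in $F$.
If $F$ is reducible, then each component $C$ has $C^2<0$, so $K_X\cdot C\ge0$ unless $C$ is a $(-1)$-curve.
Since $K_X\cdot F=-2$, some component other than $f$ is a $(-1)$-curve.
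Contract it, apply (F1), and repeat.
\end{proof}

In particular, the boundary of $X$ is a tree of smooth rational curves with normal crossings.
We denote a curve and its strict transforms by the same letter.

\section{Fixed curves in local coordinates}\label{sec:local}
Let $E$ be a curve on a smooth $G$-surface along which $x$ or $y$ has a pole.
Let $d(E)\ge1$ be the larger of the pole orders of $x$ and $y$ along $E$, and let $a(E)$ be the pole order of $dx\wedge dy$.

\begin{lemma}\label{lm:test}
We have $a(E)\ge d(E)+1$, with equality if and only if $E$ is not fixed.
\end{lemma}
\begin{proof}
Take local coordinates $(\xi,t)$ at a general point of $E=\{t=0\}$, and write $dx\wedge dy=J\,d\xi\wedge dt$.
Inverting the Jacobian matrix gives
\[
\partial_x\xi=J^{-1}\,\partial_t y,\qquad \partial_y\xi=-J^{-1}\,\partial_t x.
\]
The smaller of the orders of $\partial_tx$ and $\partial_ty$ along $E$ is $-d(E)-1$.
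Hence the smaller of the orders of $\partial_x\xi$ and $\partial_y\xi$ is $a(E)-d(E)-1$.
The vector fields $\partial_x,\partial_y$ generate the action, so they are regular and tangent to $E$.
Therefore this order is non-negative, and it is positive exactly when both fields vanish on $E$.
\end{proof}

A \emph{chart} of a curve $E$ is an open subset $\Af^2$ of the surface with coordinates $(\xi,t)$ in which $E=\{t=0\}$.

\begin{corollary}\label{cr:test}
Suppose that a boundary curve $E$ has a chart $(\xi,1/y)$ with $x=p(y)+\xi y^j$, where $j\in\mathbb Z$ and $p\in y^{j+1}\K[y]$.
Then $j\ge0$ and $p=cy^{j+1}$ for some $c\in\K$.
The curve $E$ is fixed if and only if $c=0$ and $j\ge1$.
\end{corollary}
\begin{proof}
Here $dx\wedge dy=y^j\,d\xi\wedge dy$, so $a(E)=j+2$, while $d(E)=\max(1,j,\deg p)$.
\end{proof}

Let us apply this to the bundle $X_0$ of Lemma~\ref{lm:ruling}.
Trivialize it over $\PP^1\setminus\{0\}$ by a fiber coordinate $\xi$ that has its pole on $s$.
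After an affine change of $\xi$ over $\K[1/y]$, the transition function becomes $x=p(y)+\xi y^r$ with $p\in y^{r+1}\K[y]$.
By Corollary~\ref{cr:test},
\[
x=cy^{r+1}+\xi y^r,\qquad r\ge0.
\]
So $X_0\cong\FF_r$ and $s^2=-r$.
When $c=0$, we call this $G$-surface the \emph{standard} $\FF_r$.
It has the familiar automorphisms
\begin{equation}\label{eq:aut}
(x,y)\mapsto(\alpha x+h(y),\ \beta y+b),\qquad \alpha\beta\ne0,\quad \deg h\le r.
\end{equation}
Every value of $c$ occurs, because in the coordinates $(x-cy^{r+1},y)$ the translations have the form \eqref{eq:aut}.

\begin{corollary}\label{cr:Fr}
In Lemma~\ref{lm:ruling}, if $f$ is fixed, then $X_0$ is the standard $\FF_r$ with $r\ge1$.
If $f$ is not fixed, then $X\cong\FF_r$, and for each $r\ge0$ there is exactly one such $G$-surface up to equivalence.
\end{corollary}
\begin{proof}
The first claim is Corollary~\ref{cr:test}.
If $f$ is not fixed, then $f\cap s$ is its only node, so $X=X_0$.
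The curve $f$ is non-fixed exactly when $c\ne0$ or $r=0$.
In both cases a linear change of $x,y$ makes $c=1$.
\end{proof}

\begin{definition}
A \emph{tail} of length $n\ge1$ on a boundary curve $E$ is a sequence of $n$ blowups in which the first center lies on $E$, each further center lies on the preceding exceptional curve, and no center is a node.
\end{definition}

If we blow up the point $(c,0)$ of a chart $(\xi,t)$ of $E$, the exceptional curve gets the chart $(\xi',t)$ with $\xi=c+\xi't$.
This chart contains the whole exceptional curve except its intersection with $E$.
So if a tail starts in the chart $(\xi,t)$, its last curve has a chart $(\eta,t)$ with
\begin{equation}\label{eq:tail}
\xi=c_0+c_1t+\dots+c_{n-1}t^{n-1}+\eta t^n,
\end{equation}
where $c_0,\dots,c_{n-1}$ are the coordinates of the successive centers.

\section{Blowup models}\label{sec:blowups}
Call a smooth $G$-surface \emph{admissible} if all its fixed curves are $(-2)$-curves.
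We first find the shape of such a surface by counting self-intersections, and then apply Lemma~\ref{lm:test}.

\begin{lemma}\label{lm:shape}
In Lemma~\ref{lm:ruling}, suppose that $X$ is admissible and $f$ is fixed.
Then $X$ is obtained from $X_0$ in one of two ways.
\begin{itemize}
\item[(I)] Make two tails that start at distinct points of $f$.
\item[(II)] Blow up a point of $f_1:=f$ outside $s$, obtaining a curve $e$.
For $i=2,\dots,m$, where $m\ge2$, blow up $e\cap f_{i-1}$, obtaining a curve $f_i$.
Then make a tail on $f_m$.
\end{itemize}
\end{lemma}
\begin{proof}
Factor $X\to X_0$ into blowups of points. No center lies on $s$, and blowups of distinct points may be done in either order.
A curve that has two nodes at some stage is fixed, so it must end with self-intersection $-2$.

Suppose that the last center on some curve $C$ is not a node. Then this blowup and all blowups over it form a tail.
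Indeed, a center on the new curve $C'$ is not on $C$, so it is not a node.
After it is blown up, $C'$ is a $(-2)$-curve with two nodes.
So that center was the last one on $C'$, and the argument repeats.

The fixed curve $f$ goes from self-intersection $0$ to $-2$, so it carries exactly two centers.
If they are distinct points of $X_0$, we get (I).
Otherwise the second center is $e\cap f_1$.
For $i\ge2$, the curve $f_i$ appears as a $(-1)$-curve with two nodes, so it carries exactly one center.
This center is not on $f_{i-1}$, which is already a fixed $(-2)$-curve.
Either it is $e\cap f_i$ and produces $f_{i+1}$, or it starts a tail, and we put $m=i$.
A further center on $e$ would give $e$ two nodes and $e^2<-2$, which is impossible. We get (II).
\end{proof}

We need coordinates in case (II).
Let the first center be the point $x/y^r=q$ of $f$.
Then $e$ has the chart $(u,1/y)$, where
\begin{equation}\label{eq:e}
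x=qy^r+uy^{r-1}.
\end{equation}
The other chart of this blowup is $(u/y,1/u)$. It is a chart of $f_1$ in which $e$ is the other axis.
Each blowup of the origin divides the first coordinate by the second.
So $f_m$ has the chart $(w,t)=(u^m/y,1/u)$, which contains $f_m\setminus f_{m-1}$ and in which $e=\{w=0\}$.
By \eqref{eq:tail}, the last curve $\ell$ of a tail of length $n$ on $f_m$ has a chart $(\eta,t)$ with
\begin{equation}\label{eq:l}
u=\frac1t,\qquad y=\frac1{wt^m},\qquad w=w_0+\dots+w_{n-1}t^{n-1}+\eta t^n,\qquad w_0\ne0.
\end{equation}

The three types below are lettered as in \cite{Pe}.

\begin{proposition}\label{pr:models}
Up to equivalence, the admissible surfaces that have a fixed curve are exactly the following blowups of the standard $\FF_r$.
\begin{itemize}
\item[(A)] Case {\rm(I)} with tails of lengths $1$ and $n$, where $1\le n\le r$, whose last curves $e$ and $\ell$ have the charts $(u,1/y)$ and $(\eta,1/y)$ given by
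\[
x=qy^r+uy^{r-1},\qquad x=cy^{r-n+1}+\eta y^{r-n}.
\]
Here $q,c\ne0$, and $q\ne c$ if $n=1$. We put $m=1$.
\item[(C)] Case {\rm(II)} with $q=0$, $r\ge2$, and $m=n=2$.
\item[(E)] Case {\rm(II)} with $q\ne0$, $r\ge2$, $m\ge2$, and $n=1$.
\end{itemize}
The boundary is shown in Fig.~\ref{fig:graph}.
The fixed curves are $f_1,\dots,f_{m+n-1}$ and, in type {\rm(C)} only, $e$.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.7cm,y=1.2cm,thick,v/.style={circle,fill,inner sep=2pt}]
\node[v,label=above:{$s$},label=below:{$-r$}] (s) at (0,0) {};
\node[v,label=above:{$f_1=f$},label=below:{$-2$}] (a) at (1,0) {};
\node[v,label=above:{$f_m$},label=below right:{$-2$}] (b) at (2.5,0) {};
\node[v,label=above:{$f_{m+n-1}$},label=below:{$-2$}] (c) at (4,0) {};
\node[v,label=above:{$\ell$},label=below:{$-1$}] (l) at (5,0) {};
\node[v,label=left:{$e$},label=right:{$-m$}] (e) at (2.5,-1) {};
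\draw (s)--(a) (c)--(l) (b)--(e);
\draw[dotted] (a)--(b)--(c);
\end{tikzpicture}
\caption{The boundary in Proposition~\ref{pr:models}: a chain of $m+n-1$ curves of self-intersection $-2$, with three ends $s,e,\ell$ attached.}\label{fig:graph}
\end{figure}

\begin{proof}
Such a surface $X$ contains a $(-2)$-curve, so it is not $\PP^2$ and has a ruling.
By Corollary~\ref{cr:Fr}, the curve $f$ is fixed and $X_0$ is the standard $\FF_r$ with $r\ge1$.
Replacing $x$ by $x+\gamma y$ for a general $\gamma$, we may assume that $x$ has a pole along every boundary curve.
Now apply Lemma~\ref{lm:shape}. The last curve of a tail is a $(-1)$-curve, so it is not fixed.

\emph{Case} (I). By \eqref{eq:tail} and Corollary~\ref{cr:test}, a tail of length $n$ on $f$ has $n\le r$ and ends with a curve $x=cy^{r-n+1}+\eta y^{r-n}$.
Here $c\ne0$: for $n<r$ because the curve is not fixed, and for $n=r$ because $x$ has a pole.
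If $n\ge2$, the tail starts at the point $x/y^r=0$.
The two tails start at distinct points, so one of them has length $1$. This is type (A).

\emph{Case} (II). By \eqref{eq:e} and \eqref{eq:l},
\[
dx\wedge dy=y^{r-1}\,du\wedge dy=w^{-r-1}\,t^{\,n-mr-2}\,dt\wedge d\eta,
\qquad\text{so}\qquad a(\ell)=mr+2-n.
\]
If $q=0$, then $r\ge2$, since $x$ has a pole along $e$.
So $e$ is fixed by Corollary~\ref{cr:test}, and $m=-e^2=2$.
Then $d(\ell)=2r-1$, and by Lemma~\ref{lm:test} the curve $\ell$ is non-fixed exactly when $n=2$. This is type (C).

If $q\ne0$, then $d(\ell)=mr$, and $\ell$ is non-fixed exactly when $n=1$.
For $r\ge2$ this is type (E).
For $r=1$ the chain $s,f_1,\dots,f_m,\ell$ has self-intersections $-1,-2,\dots,-2,-1$.
It contracts to a smooth rational $0$-curve, so it is a fiber of another ruling of $X$.
This fiber contains two $(-1)$-curves, whereas the reducible fiber in case (II) contains only one.
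With the new ruling we are therefore in case (I).

Conversely, in each of the three types the action lifts step by step, because every center lies on a curve that is already fixed.
In type (A) these are the curves $x=\xi y^j$ with $j\ge1$.
In types (C) and (E) they are $f$, the curves $f_2,\dots,f_m$, which have two nodes, and in type (C) the curve $f_3$.
The last one is fixed by the computation above with $q=0$ and $n=1$.
On the final surface each $f_i$ has at least two nodes and is fixed, while $s$ and $\ell$ are not fixed.
By Corollary~\ref{cr:test}, the curve $e$ is fixed only in type (C), where $e^2=-2$.
So the surface is admissible.
\end{proof}

\section{Isomorphism classes of surfaces and actions}\label{sec:classes}

\begin{proposition}\label{pr:classes}
Two surfaces of Proposition~\ref{pr:models} are isomorphic if and only if they have the same triple $(r,m,n)$.
Every isomorphism preserves $s$ if $r\ge2$, and preserves $e$ if $m\ge2$.
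The surfaces with a given triple form one equivalence class, with two exceptions.
\begin{itemize}
\item For $(r,1,1)$ with $r\ge2$, the classes correspond to the values $\lambda=c/q\in\K\setminus\{0,1\}$ up to $\lambda\mapsto\lambda^{-1}$.
\item For $(r,2,2)$ with $r\ge3$, there are two classes, given by $w_1=0$ and $w_1\ne0$.
\end{itemize}
\end{proposition}
\begin{proof}
The boundary curves are exactly the curves of negative self-intersection, so isomorphisms preserve the weighted graph in Fig.~\ref{fig:graph}.
If at least two ends are $(-1)$-curves, then $m=1$ and $s$ is an end of least weight, the only such end if $r\ge2$.
Otherwise $m\ge2$, the only $(-1)$-curve is $\ell$, and of the other two ends only $e$ meets the branching curve.
Since there are $m+n+2$ vertices, the graph determines the triple, and the claims on $s$ and $e$ follow.

Consider the scalings $(x,y)\mapsto(\alpha x,\beta y)$ and the shears $\sigma_j\colon(x,y)\mapsto(x+\gamma y^j,y)$ with $1\le j\le r$.
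By \eqref{eq:aut}, they induce isomorphisms between blowups of $\FF_r$.
The scalings and $\sigma_1$ induce equivalences.
For $r\ge2$, every equivalence is composed of these and a translation.
Indeed, it is affine and preserves $s$, and the multiples of $y$ are the only linear forms with no pole along $s$.
It remains to see how these maps change the parameters.

\emph{Type} (A). A scaling multiplies $q$ by $\alpha\beta^{-r}$ and $c$ by $\alpha\beta^{n-1-r}$.
If $n\ge2$, we can reach $q=c=1$.
If $n=1$, the surface is the blowup of the unordered pair $\{q,c\}$ in $f\setminus s=\Af^1$.
The scalings act on this line by homotheties, and $\sigma_r$ acts by translations.
So all these surfaces are isomorphic, and for $r=1$ they are equivalent.
For $r\ge2$ the shear $\sigma_1$ acts trivially on $f$, so $\{c/q,q/c\}$ is a complete invariant of equivalence.

\emph{Types} (C) \emph{and} (E). A scaling multiplies $u$ by $\theta=\alpha\beta^{1-r}$, $q$ by $\theta/\beta$, and $w_i$ by $\theta^{m+i}/\beta$.
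In type (E) we can reach $q=w_0=1$, since $m\ge2$.
In type (C) we can reach $(w_0,w_1)=(1,0)$ or $(1,1)$, and no scaling relates these two.
There the shear $\sigma_j$ with $j\le r-1$ multiplies $u$ by $1+\gamma ty^{j+1-r}$.
Work along $\ell$ modulo $t^2$, and recall that $t^2$ divides $1/y$.
For $j<r-1$, both $t=1/u$ and $w=u^2/y$ are unchanged, and hence so is $(w_0,w_1)$.
For $j=r-1$, the function $t$ is unchanged and $w$ is multiplied by $1+2\gamma t$, so $w_1$ becomes $w_1+2\gamma w_0$.
Hence the two surfaces are always isomorphic, and they are equivalent exactly when $r-1=1$.
\end{proof}

We write $X(r,m,n)$ for the abstract surface with the triple $(r,m,n)$.

\begin{theorem}\label{th:main}
A projective surface $Y$ with at most du Val singularities has an additive action with finitely many orbits if and only if it is isomorphic to a surface in Table~\ref{tb:main}.
The surfaces in the table are pairwise non-isomorphic.

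Every such action has the one-dimensional orbits shown in the table, hence at most three, and exactly one fixed point.
Unless $Y$ is $\PP^2$ or $\FF_r$, this point is the unique singular point of $Y$.

The action with finitely many orbits is unique up to isomorphism, with these exceptions:
\begin{itemize}
\item no.~8 with $r\ge3$ has exactly two such actions;
\item on nos.~6 and 11 they form a one-dimensional family, parametrized by $\lambda\in\K\setminus\{0,1\}$ up to $\lambda\mapsto\lambda^{-1}$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
no. & type & resolution & parameters & contracted ends & 1-dim.\ orbits & singularity\\
\hline
1 & -- & $\PP^2$ & -- & -- & $f$ & smooth\\
2 & -- & $\FF_2$ & -- & $s$ & $f$ & $A_1$\\
3 & (C) & $X(2,2,2)$ & -- & $s,e$ & $\ell$ & $D_5$\\
4 & (E) & $X(2,2,1)$ & -- & $s,e$ & $\ell$ & $A_4$\\
\hline
5 & -- & $\FF_r$ & $r\ge0$ & -- & $s,f$ & smooth\\
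6 & (A) & $X(2,1,1)$ & -- & $s$ & $e,\ell$ & $A_2$\\
7 & (A) & $X(2,1,2)$ & -- & $s$ & $e,\ell$ & $A_3$\\
8 & (C) & $X(r,2,2)$ & $r\ge2$ & $e$ & $s,\ell$ & $D_4$\\
9 & (E) & $X(r,2,1)$ & $r\ge2$ & $e$ & $s,\ell$ & $A_3$\\
\hline
10 & (A) & $X(1,1,1)$ & -- & -- & $s,e,\ell$ & $A_1$\\
11 & (A) & $X(r,1,1)$ & $r\ge2$ & -- & $s,e,\ell$ & $A_1$\\
12 & (A) & $X(r,1,n)$ & $2\le n\le r$ & -- & $s,e,\ell$ & $A_n$\\
\hline
13 & (E) & $X(r,m,1)$ & $r,m\ge2$ & -- & $s,e,\ell$ & $A_m$\\
14 & (E) & $X(2,m,1)$ & $m\ge2$ & $s$ & $e,\ell$ & $A_{m+1}$\\
\hline
\end{tabular}
\medskip
\caption{Each surface is obtained from its minimal resolution by contracting the listed ends and, in types (A), (C), (E), all the curves $f_i$.
Orbits are named by their closures. No.~2 is $\PP(1,1,2)$.
Nos.~1--12 are numbered as in \cite{Pe}, and nos.~13 and 14 are the additional series.}\label{tb:main}
\end{table}

\begin{proof}
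First let $Y=\PP^2$, with an action that has finitely many orbits.
By Borel's theorem there is a fixed point. Blowing it up gives $\FF_1$ with exceptional curve $s$ and with $f$ not fixed.
By Corollary~\ref{cr:Fr} there is exactly one such action on $\FF_1$, and by (F1) it does descend to $\PP^2$.
This gives no.~1.

Now let $Y\ne\PP^2$, and lift the action to the minimal resolution $X$.
Since $Y$ has finitely many orbits, every fixed curve of $X$ is contracted in $Y$, so $X$ is admissible.
Thus $X$ is either $\FF_r$ with the unique action of Corollary~\ref{cr:Fr} that does not fix $f$, or a surface of Proposition~\ref{pr:models}.
The morphism $X\to Y$ contracts all fixed curves and some set of non-fixed $(-2)$-curves.
The only non-fixed $(-2)$-curves are $s$ when $r=2$, and $e$ in type (E) when $m=2$.
Listing the choices gives nos.~2--14.

Conversely, no.~5 has the stated orbits by (F3).
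In each other row from 2 to 14, Fig.~\ref{fig:graph} (or the single curve $s$ for no.~2) shows that the curves to be contracted form a connected Dynkin diagram of the stated type and contain all the nodes.
By (F1) and (F2), they contract to the unique singular point of a $G$-surface.
By (F3), each remaining boundary curve consists of this point and a one-dimensional orbit.
This proves existence and the claims on orbits.

Finally, isomorphisms and equivalences between the surfaces $Y$ lift to their minimal resolutions.
Whenever there is a choice of contracting $s$ or $e$, every isomorphism of the resolutions preserves that curve.
This is clear for $\FF_2$ and is part of Proposition~\ref{pr:classes} otherwise.
So different entries of the table are not isomorphic.
For a single entry, all isomorphisms and equivalences of the resolutions descend.
The number of actions is therefore given by Corollary~\ref{cr:Fr} and Proposition~\ref{pr:classes}.
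\end{proof}

\begin{remark}\label{rm:compare}
In the notation of \cite{Pe}, with $k\ge1$,
\begin{align*}
X(r,1,1)&=Bl(\FF_r,[0],[1]), & X(r,1,k+1)&=Bl(\FF_r,[0_{(k)},1],[1]),\\
X(r,2,2)&=Bl(\FF_r,[0,\infty,1,0]), & X(r,2,1)&=Bl(\FF_r,[1,\infty,1]).
\end{align*}
So nos.~1--12 are the twelve rows of \cite[Table~1]{Pe}.
That table also allows $r=1$ in no.~9. The change of ruling in the proof of Proposition~\ref{pr:models} identifies this surface with no.~7.
The exception for $r\ge3$ is stated there for nos.~3 and 8, but it is vacuous for no.~3, where $r=2$.

Nos.~13 and 14 are absent from that table, so \cite[Theorem~5.8]{Pe} is incomplete as printed.
The surfaces with $m\ge3$ are lost at the end of the proof of \cite[Proposition~4.4]{Pe}, where the blowup of the node $e\cap f_2$ is not considered.
Those with $m=2$ are lost because the curve $e=[q]$ is treated as fixed in \cite[Fig.~1(E)]{Pe}, although it is not fixed by \cite[Lemma~4.3(i)]{Pe}.

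For a concrete example, contract only $f_1$ and $f_2$ on $X(2,2,1)$.
The result has five orbits and an $A_2$-point, and its minimal resolution contains just one $(-1)$-curve.
The surfaces with an $A_2$-point among nos.~1--12 are of type (A), and their resolutions contain two.
\end{remark}

\begin{thebibliography}{BCS}

\bibitem[Ar]{Ar} M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[AZ]{AZ} I.~Arzhantsev and Yu.~Zaitseva, \emph{Equivariant completions of affine spaces}, Russian Math. Surveys \textbf{77} (2022), no.~4, 571--650.

\bibitem[BCS]{BCS} V.~Borovik, A.~Chernov, and A.~Shafarevich, \emph{Additive actions on projective hypersurfaces with a finite number of orbits}, arXiv:2405.00171.

\bibitem[BSU]{BSU} M.~Brion, P.~Samuel, and V.~Uma, \emph{Lectures on the structure of algebraic groups and geometric applications}, Hindustan Book Agency, New Delhi, 2013.

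\bibitem[DL]{DL} U.~Derenthal and D.~Loughran, \emph{Singular del Pezzo surfaces that are equivariant compactifications}, J. Math. Sci. \textbf{171} (2010), 714--724; arXiv:0910.2717.

\bibitem[HT]{HT} B.~Hassett and Yu.~Tschinkel, \emph{Geometry of equivariant compactifications of $\Ga^n$}, Int. Math. Res. Not. (1999), no.~22, 1211--1230; arXiv:math/9902073.

\bibitem[Li]{Li} J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Mo]{Mo} P.~Mondal, \emph{Normal equivariant compactifications of $\Ga^2$ with Picard number one}, arXiv:1610.03563.

\bibitem[Pe]{Pe} A.~Perepechko, \emph{Additive actions on projective surfaces with a finite number of orbits}, arXiv:2508.07924 (2025).

\bibitem[Sh]{Sh} A.~Shafarevich, \emph{Toric varieties admitting an action of a unipotent group with a finite number of orbits}, arXiv:2405.08108.

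\end{thebibliography}

\end{document}
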